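\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\proofname}{\bf Proof}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\XX{\mathcal{X}}
\def\FF{\mathcal{F}}
\def\ZZ{\mathcal{Z}}
\def\I{\mathbf{1}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Stationary entrance chains via marked steps]
{Stationary entrance Markov chains,\\ marked steps, and a renewal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sample a Markov chain when it visits a set $A$, when it has just entered $A$,
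or when it is about to enter $A$. Mijatovi\'c and Vysotsky used infinite
ergodic theory to show that a $\sigma$-finite invariant measure of the chain
yields explicit invariant measures of the three sampled chains, under
assumptions that allow transience, and that recurrence and ergodicity are
inherited. We give a short proof of their theorem in full. It treats the three
chains together by iterating one linear equation for measures, and it uses no
result of ergodic theory. The proof also shows that ergodicity is inherited
without recurrence, and it gives a necessary and sufficient condition for
invariance in terms of the dual chain.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and description of the main results}
Consider a random walk $S_n=S_0+X_1+\dots+X_n$ on the line that oscillates
between $-\infty$ and $+\infty$. Its positions just after the up-crossings of
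zero form a Markov chain. This chain has the invariant measure
$\P(X_1>x)\lambda(dx)$, $x\ge0$, where $\lambda$ is the Haar measure of the
closed group generated by the increments.

Mijatovi\'c and Vysotsky~\cite{MV} explained this formula by a general theorem.
Let $Y$ be a Markov chain with a $\sigma$-finite invariant measure $\mu$, and
let $A$ be a measurable set. The \emph{induced chain} $Y^A$ lists the positions
of $Y$ at its visits to $A$. The \emph{exit chain} $Y^{A^c\to}$ and the
\emph{entrance chain} $Y^{\to A}$ list, respectively, the initial and the final
points of the steps of $Y$ from $A^c$ to $A$. By~\cite[Theorem~3.1]{MV}, the
measures
\begin{equation}\label{eq:measures}
\begin{gathered}
\mu_A:=\mu|_A,\qquad
\mu^{exit}_{A^c}:=\P_\mu(Y_0\in A^c\cap\cdot\,,\ Y_1\in A),\\
\mu^{entr}_A:=\P_\mu(Y_0\in A^c,\ Y_1\in A\cap\cdot\,)
\end{gathered}
\end{equation}
are invariant for the respective chains in three situations. Roughly, these are:
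$Y$ is recurrent; both $Y$ and its time reversal keep returning to the sets
involved; or $Y$ keeps returning and the measure in question is finite. The
theorem also says that recurrence, and recurrence together with ergodicity, pass
to the sampled chains. We state it precisely as Theorem~\ref{thm:main}. The
purpose of this paper is to give it a simpler proof.

The idea is to mark some of the steps of $Y$ and to split the transition kernel
accordingly as $P=R+Q$, where $R$ describes the marked steps. With
$\beta:=\mu R$, invariance of $\mu$ becomes the renewal equation
$\mu=\beta+\mu Q$. Iterating it gives
\[
\mu=\beta+\beta Q+\beta Q^2+\dots+\rho
\]
with a remainder $\rho\ge0$. All the invariance statements reduce to
$\rho R=0$. If $\beta$ is finite, this follows by comparing total masses. The
recurrent case reduces to the finite one, because $\rho$ can only grow when fewer
steps are marked. If there is a dual chain, the density of $\rho$ is the
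probability that this chain never makes a reversed marked step.

The argument gives somewhat more than the theorem. Any measurable set of steps
may be marked, ergodicity is inherited in the transient case too, and the
condition on the dual chain is necessary (Theorem~\ref{thm:marked} and
Remark~\ref{rem:necessary}). The Kac formula, the detailed balance identity and
the uniqueness theorem of~\cite{MV} follow with little extra work. We do not
revisit the limit theorem for the number of level crossings.

\subsection{Earlier proofs and related work}
The proof in~\cite{MV} works with the shift on the space of trajectories. It
relies on three $\sigma$-finite versions of Kakutani's theorem on induced
transformations~\cite{Kakutani}, on criteria for conservativity, and, for
transient chains, on a two-sided extension of the shift. A separate induction
establishes the Markov property of the exit chain. The later version~\cite{MV24}
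keeps this induction and the use of inducing for recurrent chains, and handles
transient chains through a duality between entrance and exit chains. None of
these ingredients is needed for our proof of Theorem~\ref{thm:main}.

Our tools are classical. The iteration above is the Riesz decomposition of a
measure that is excessive for $Q$; see Getoor and Glover~\cite{GG} for a general
theory. It is the counterpart for kernels of the telescoping sum in the usual
proof of Kakutani's theorem. Series of this type construct invariant measures in
Harris~\cite{Harris}, Nummelin~\cite{Nummelin}, and Meyn and
Tweedie~\cite[Chapter~10]{MT}. Invariance of $\mu_A$ for Harris chains is in
Revuz~\cite[Chapter~3]{Revuz}, and Boyer~\cite{Boyer} uses operator identities
to relate finite invariant measures of a chain and of its induced chains. Two
ideas have precedents in~\cite{MV} itself: viewing an entrance as a visit of the
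pair $(Y_{k-1},Y_k)$ to $A^c\times A$, and passing to subsets of finite measure
by monotonicity (in the proof of Lemma~A.2 there). Our contribution is to arrange
these ideas so that one remainder term decides every case, for all three chains.

\subsection{Structure of the paper}
Section~\ref{sec:chains} introduces marked steps and the chains they generate.
Theorem~\ref{thm:main} is stated in Section~\ref{sec:statements} and proved in
Section~\ref{sec:proofs}. The remaining parts of Section~\ref{sec:invariant}
derive the companion results, and Section~\ref{sec:walks} concerns random walks.

\section{Entrance and exit Markov chains via marked steps}\label{sec:chains}

\subsection{Basic notation}
Let $P$ be a probability kernel on a measurable space $(\XX,\FF)$, and let
$Y=(Y_n)_{n\ge0}$ be the coordinate process on $\XX^{\{0,1,\dots\}}$. We write
$\P_x$ for the law of the chain started at $x$, put
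$\P_\nu:=\int\P_x\,\nu(dx)$, and denote the shift by $\theta$. Let
$\tau_B:=\inf\{n\ge1:Y_n\in B\}$. For a function $f\ge0$, the measure $f\nu$ has
density $f$ with respect to $\nu$, and $\nu(f):=\int f\,d\nu$. All our kernels
are countable sums of finite kernels, so their products are associative.

Throughout, $\mu$ is a $\sigma$-finite measure with $\mu P=\mu$. Thus $\theta$
preserves $\P_\mu$, and the shifts of a null event are null. In particular,
\begin{equation}\label{eq:follow}
\begin{gathered}
\text{if }\P_{\mu|_B}(\tau_{B'}=\infty)=0,\text{ then, }\P_\mu\text{-a.e.,}\\
\text{each visit to $B$ is followed by a later visit to $B'$.}
\end{gathered}
\end{equation}

We use the definitions of~\cite{MV}. The measure $\mu$ is \emph{recurrent} if
$\P_{\mu|_B}(\tau_B=\infty)=0$ whenever $\mu(B)<\infty$. It is \emph{ergodic} if,
for every event $E$ with $\theta^{-1}E=E$ up to a $\P_\mu$-null set, either $E$
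or $E^c$ is $\P_\mu$-null. A probability kernel $\hat P$ is \emph{dual} to $P$ if
\begin{equation}\label{eq:dual}
\mu(dx)P(x,dy)=\mu(dy)\hat P(y,dx).
\end{equation}
Then $\mu\hat P=\mu$, and we write $\hat\P_x$ and $\hat\P_\nu$ for the laws of the
dual chain. We do not assume in general that a dual exists.

\subsection{Marked steps}
Fix $D\in\FF\otimes\FF$, and call the $k$-th step of $Y$ \emph{marked} if
$(Y_{k-1},Y_k)\in D$. Let $T=T_1<T_2<\cdots$ be the numbers of the marked steps,
with $T_n=\infty$ if there are fewer than $n$ of them. On $\{T_n<\infty\}$ put
\[
U_n:=Y_{T_n-1},\qquad V_n:=Y_{T_n}.
\]
If $D=\XX\times A$, then $V$ is the induced chain. If $D=A^c\times A$, then $U$ is
the exit chain and $V$ is the entrance chain. A measure is \emph{proper} for $U$
and $V$ if almost every $x$ satisfies $\P_x(T_n<\infty\text{ for all }n)=1$. In
the two examples, this means infinitely many visits to $A$, respectively to both
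$A$ and $A^c$, as in~\cite{MV}.

Define
\[
R(x,dy):=\I_D(x,y)P(x,dy),\qquad Q:=P-R,\qquad
G:=\sum_{k\ge0}Q^k,\qquad r(x):=R(x,\XX),
\]
and
\[
L(y,dx):=G(y,dx)\,r(x),\qquad M(x,dy):=R(x,dy)/r(x),
\]
with $M(x,\cdot):=0$ if $r(x)=0$. The candidates for the invariant measures are
\[
\alpha:=r\mu,\qquad \beta:=\mu R=\alpha M.
\]
Both are bounded by $\mu$, and both have total mass $\P_\mu(T=1)$.

\begin{lemma}\label{lem:Markov}
Under every $\P_y$, the sequences $U$ and $V$ are Markov chains, killed when the
marked steps run out, with respective kernels $ML$ and $LM=GR$. Under the
restriction of $\P_\mu$ to $\{T=1\}$, they have the laws of these chains started
under $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
We have $Q^k(y,\cdot)=\P_y(Y_k\in\cdot\,,T>k)$. Summing over the values $k$ of
$T-1$ gives
\[
\P_y(T<\infty,\,U_1\in dx,\,V_1\in dz)=G(y,dx)R(x,dz)=L(y,dx)M(x,dz).
\]
By the strong Markov property at $T_n$, the same formula with $y=V_n$ gives the
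conditional law of $(U_{n+1},V_{n+1})$ given the past. Hence
$U_1,V_1,U_2,V_2,\dots$ is a Markov chain whose transitions alternate between $M$
and $L$. Taking every second term proves the first claim. The second follows from
$\P_\mu(T=1,U_1\in dx,V_1\in dz)=\alpha(dx)M(x,dz)$.
\end{proof}

If a dual exists, we mark its steps using $\hat D:=\{(y,x):(x,y)\in D\}$, and
write $\hat T_n,\hat R,\hat Q,\hat G$ for the resulting objects.
Restricting~\eqref{eq:dual} to $D$ and to $D^c$ gives
\begin{equation}\label{eq:dualRQ}
\mu(dx)R(x,dy)=\mu(dy)\hat R(y,dx),\qquad
\mu(dx)Q(x,dy)=\mu(dy)\hat Q(y,dx).
\end{equation}

\section{Invariant measures via the renewal equation}\label{sec:invariant}

\subsection{Invariant measures of induced, entrance, and exit chains}
\label{sec:statements}
For $A\in\FF$ put $A^c_{ex}:=\{x\in A^c:P(x,A)>0\}$ and, when a dual exists,
$A_{en}:=\{x\in A:\hat P(x,A^c)>0\}$. The following is~\cite[Theorem~3.1]{MV},
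stated on an arbitrary measurable space.

\begin{theorem}\label{thm:main}
Let $\mu$ be a $\sigma$-finite invariant measure of $Y$, and let $A\in\FF$.
\begin{enumerate}[1)]
\item Suppose that $\mu(A)>0$. Then $\mu_A$ is a proper non-zero invariant
measure of $Y^A$ in each of the following cases:
\begin{enumerate}[a)]
\item $\mu$ is recurrent;
\item there is a dual chain, and
$\P_{\mu_A}(\tau_A=\infty)=\hat\P_{\mu_A}(\tau_A=\infty)=0$;
\item $\P_{\mu_A}(\tau_A=\infty)=0$ and $\mu(A)<\infty$.
\end{enumerate}
\item Suppose that $\P_\mu(Y_0\in A^c,Y_1\in A)>0$. Then $\mu_A^{entr}$ and
$\mu_{A^c}^{exit}$ are proper non-zero invariant measures of $Y^{\to A}$ and
$Y^{A^c\to}$, respectively, in each of the following cases:
\begin{enumerate}[a)]
\item $\mu$ is recurrent;
\item there is a dual chain,
$\P_{\mu|_{A^c_{ex}}}(\tau_{A_{en}}=\infty)
=\P_{\mu|_{A_{en}}}(\tau_{A^c_{ex}}=\infty)=0$,
and these equalities also hold with $\hat\P$ in place of $\P$;
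\item $\P_{\mu|_{A^c_{ex}}}(\tau_A=\infty)
=\P_{\mu|_{A^c_{ex}}}(\tau_{A^c_{ex}}=\infty)=0$
and $\P_\mu(Y_0\in A^c,Y_1\in A)<\infty$.
\end{enumerate}
\end{enumerate}
In both parts, if $\mu$ is recurrent (respectively, recurrent and ergodic), then
so are the invariant measures of the sampled chains.
\end{theorem}

Both parts are instances of one statement. Call $D$ \emph{returning} if
\[
\P_\mu(T_1=1,\,T_2=\infty)=0,
\]
and call $\hat D$ returning if $\hat\P_\mu(\hat T_1=1,\,\hat T_2=\infty)=0$.

\begin{theorem}\label{thm:marked}
The measures $\alpha$ and $\beta$ are proper and invariant for $U$ and $V$,
respectively, in each of the following cases:
\begin{enumerate}[a)]
\item $\mu$ is recurrent;
\item there is a dual chain, and both $D$ and $\hat D$ are returning;
\item $D$ is returning and $\beta(\XX)<\infty$.
\end{enumerate}
In Case a) they are recurrent. In all three cases, they are ergodic if $\mu$ is
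ergodic.
\end{theorem}

\subsection{Proofs}\label{sec:proofs}

\begin{lemma}\label{lem:returning}
If $\mu$ is recurrent, then every $D$ is returning.
\end{lemma}

\begin{proof}
Put $f(x):=\P_x(T_1=1,T_2=\infty)$. Then $P^kf(x)$ is the probability that step
$k+1$ is the last marked one, so $\sum_kP^kf\le1$. Let $\varepsilon>0$, and let
$B\subset\{f>\varepsilon\}$ have finite measure. By~\eqref{eq:follow}, the chain
started at $\mu$-a.e.\ $x\in B$ visits $B$ infinitely often, which gives
$\sum_kP^kf(x)=\infty$. Hence $\mu(B)=0$, and so $f=0$ $\mu$-a.e.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:marked}]
\emph{Invariance.} Iterating $\mu=\mu R+\mu Q=\beta+\mu Q$ gives
$\mu=\sum_{k<n}\beta Q^k+\mu Q^n$. Since $\mu$ is $\sigma$-finite, there is a
measure $\rho$ such that
\begin{equation}\label{eq:Riesz}
\mu=\beta G+\rho,\qquad
\rho(B)=\lim_{n\to\infty}\mu Q^n(B)\quad\text{if }\mu(B)<\infty.
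\end{equation}
Multiplying by $r$, we get
\begin{equation}\label{eq:key}
\alpha=\beta L+r\rho.
\end{equation}
It suffices to prove that $\rho(r)=0$. Indeed, then $\alpha=\beta L$, and together
with $\beta=\alpha M$ this yields $\alpha ML=\alpha$ and $\beta LM=\beta$.

c) Compare the total masses in~\eqref{eq:key}. As $D$ is returning,
\[
\beta L(\XX)=\P_\mu(T_1=1,T_2<\infty)=\P_\mu(T_1=1)=\alpha(\XX)<\infty.
\]
Hence $\rho(r)=0$.

a) Let $\mu(B)<\infty$, and denote by primes the objects associated with
$D':=D\cap(B\times\XX)$. This set is returning by Lemma~\ref{lem:returning}, and
$\beta'(\XX)\le\mu(B)<\infty$. So $\rho'(r')=0$ by Case c). Now $r'=r\I_B$, and
$Q\le Q'$ implies $\rho\le\rho'$ by~\eqref{eq:Riesz}. Thus $\rho(r\I_B)=0$, and
we let $B$ increase to $\XX$.

b) By~\eqref{eq:dualRQ}, $(g\mu)Q=(\hat Qg)\mu$ for every $g\ge0$. So $\mu Q^n$
has density $\hat Q^n1(x)=\hat\P_x(\hat T>n)$, and $\rho$ has density
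$\hat\P_x(\hat T=\infty)$. Using~\eqref{eq:dualRQ} once more,
\begin{equation}\label{eq:defect}
\rho(r)=\iint\mu(dy)\hat R(y,dx)\,\hat\P_x(\hat T=\infty)
=\hat\P_\mu(\hat T_1=1,\,\hat T_2=\infty),
\end{equation}
which is zero by assumption.

\emph{Properness.} In all cases $D$ is returning. By shift invariance,
$\P_\mu$-a.e.\ no marked step is the last one. Hence
$h(x):=\P_x(\text{finitely many steps are marked})$ satisfies $\beta(h)=0$. Since
$\alpha=\beta L\le\beta G$ and $Qh\le Ph=h$, we also have
$\alpha(h)\le\sum_k\beta(Q^kh)=0$.

\emph{Recurrence.} Lemma~\ref{lem:returning}, applied to $D\cap(\XX\times B)$,
says that
\[
\P_\mu(T=1,\ V_1\in B,\ V_n\notin B\text{ for all }n\ge2)=0.
\]
By Lemma~\ref{lem:Markov}, this is recurrence of $\beta$. For $\alpha$, use
$D\cap(B\times\XX)$.

\emph{Ergodicity.} Let $F$ be a measurable set of sequences that is shift
invariant up to a null set of the law of $V$ started under $\beta$. This law is
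preserved by the shift. So, changing $F$ by a null set, we may replace it by the
exactly invariant set $\limsup_n\theta^{-n}F$. Put
\[
E:=\{T_n<\infty\text{ for all }n,\ (V_1,V_2,\dots)\in F\}.
\]
Shifting $Y$ either leaves the sequence $V$ unchanged or deletes its first term,
hence $\theta^{-1}E=E$. If $\mu$ is ergodic, then $E$ or $E^c$ is $\P_\mu$-null.
Intersecting with $\{T=1\}$ and using Lemma~\ref{lem:Markov}, we find that $F$ or
$F^c$ is null. The same argument applies to $U$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We check the corresponding cases of Theorem~\ref{thm:marked}.

1) Take $D=\XX\times A$, so that $V=Y^A$ and $\beta=\mu_A\ne0$. The conditions
that $D$ and $\hat D=A\times\XX$ be returning read
$\P_{\mu_A}(\tau_A=\infty)=0$ and $\hat\P_{\mu_A}(\tau_A=\infty)=0$.

2) Take $D=A^c\times A$, so that $\alpha=\mu^{exit}_{A^c}$,
$\beta=\mu^{entr}_A$, and both have mass $\P_\mu(Y_0\in A^c,Y_1\in A)>0$. Almost
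everywhere on $\{T=1\}$ we have $Y_0\in A^c_{ex}$. By~\eqref{eq:follow}, either
of Assumptions 2b and 2c then forces infinitely many visits to both $A$ and
$A^c$. So $D$ is returning. Likewise, the dual chain starts in $A_{en}$ a.e.\ on
$\{\hat T=1\}$, and under Assumption 2b it then visits both $A$ and $A^c$
infinitely often. So in this case $\hat D=A\times A^c$ is returning too.
\end{proof}

\begin{remark}\label{rem:necessary}
For any $D$, equality~\eqref{eq:Riesz} gives $\alpha=\alpha ML+r\rho$ and
$\beta=\beta LM+\rho R$. Both remainders have mass $\rho(r)$. Therefore, when a
dual exists, \eqref{eq:defect} shows that each of the equalities
$\alpha ML=\alpha$ and $\beta LM=\beta$ holds \emph{if and only if} $\hat D$ is
returning. This can fail for a returning $D$. Adapting~\cite[Remark~A.1]{MV},
take $Y_n=Y_0+n$ on $\Z$ with the counting measure, $A=\{2,4,6,\dots\}$, and
$D=A^c\times A$. Then $\beta$ charges the point $2$, while $\beta LM$ does not.
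\end{remark}

\subsection{Kac formula and duality}

\begin{proposition}\label{prop:Kac}
Assume one of the cases of Theorem~\ref{thm:marked}, and that
$\P_\mu(T=\infty)=0$. Then $\mu=\beta G$, and for every event $E$,
\[
\P_\mu(E)=\E_\beta\sum_{k=0}^{T-1}\I(\theta^kY\in E).
\]
\end{proposition}

\begin{proof}
We have $\mu=\beta+\mu Q=\beta G+\rho Q$, so $\rho Q=\rho$ by $\sigma$-finiteness.
Since $\rho\le\mu$, the time $T$ is finite $\P_\rho$-a.e. Hence
\[
\rho(\XX)=\sum_{k\ge0}\P_\rho(T=k+1)=\sum_{k\ge0}\rho Q^k(r)
=\sum_{k\ge0}\rho(r)=0.
\]
By the Markov property, the expectation in the statement equals
$\P_{\beta G}(E)$.
\end{proof}

This contains~\cite[Proposition~3.1]{MV}. There $A$, and for the entrance chain
also $A^c$, is assumed to be hit $\P_\mu$-a.e. So $T<\infty$ a.e.\
by~\eqref{eq:follow}, and $D$ is returning. The remaining assumptions give Case
a) or b), as in the proof of Theorem~\ref{thm:main}.

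\begin{proposition}\label{prop:duality}
If a dual chain exists, then for any $D$,
\[
\alpha(dx)\,ML(x,dx')=\alpha(dx')\,\hat G\hat R(x',dx).
\]
\end{proposition}

\begin{proof}
The left-hand side is $\sum_k\mu(dx)\,RQ^k(x,dx')\,r(x')$.
Apply~\eqref{eq:dualRQ} to each of the $k+1$ factors of $RQ^k$.
\end{proof}

For $D=A^c\times A$, this is the detailed balance identity
of~\cite[Theorem~2.1]{MV} between the exit chain of $Y$ and the chain of
entrances of the dual into $A^c$. No restriction on the starting points is needed.

\subsection{Uniqueness for weak Feller chains}
Let $\XX$ be a Polish space. As in~\cite{MV}, the chain is \emph{weak Feller} if
$P(x,\cdot)$ is weakly continuous in $x$. It is \emph{topologically irreducible}
if $\P_x(\tau_O<\infty)>0$ for all $x$ and all non-empty open $O$, and
\emph{topologically recurrent} if $\P_x(\tau_O<\infty)=1$ for all open $O$ and all
$x\in O$. We recover~\cite[Theorem~3.2]{MV}. The topological part of the argument
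follows that paper.

\begin{theorem}\label{thm:bijection}
Let $Y$ have these three properties, and let $A$ be a Borel set with
$\Int A\ne\varnothing$.
\begin{enumerate}[1)]
\item The map $\mu\mapsto\mu_A$ is a bijection from the locally finite invariant
measures of $Y$ onto those of $Y^A$ on $A$.
\item If $P(x_0,\Int A)>0$ for some $x_0\in\Int(A^c)$, the same holds for
$\mu\mapsto\mu_A^{entr}$ and $Y^{\to A}$ on $A$, and for
$\mu\mapsto\mu_{A^c}^{exit}$ and $Y^{A^c\to}$ on $A^c$.
\end{enumerate}
\end{theorem}

\begin{proof}
For open $O$, the functions $P^n(\cdot,O)$ are lower semicontinuous. So if
$O\ne\varnothing$, every $x$ has an open neighbourhood $W$ on which
$P^n(\cdot,O)\ge\varepsilon$ for some $n\ge1$ and $\varepsilon>0$. This has two
consequences.

(i) An invariant measure $\mu$ that is finite on $O$ is locally finite, because
$\varepsilon\mu(W)\le\mu(O)$.

(ii) The set $O$ is visited infinitely often $\P_x$-a.s. Indeed, $W$ is, by
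topological recurrence. At each visit to $W$ after any fixed time $m$, the
conditional probability of visiting $O$ after time $m$ is at least $\varepsilon$.
By L\'evy's zero--one law, this event occurs a.s.

Take $D$ as in the proof of Theorem~\ref{thm:main}. In Part~1, irreducibility
provides an $x_0$ with $P(x_0,\Int A)>0$. In both parts, if $O\subset\Int A$ is
open and $P(x_0,O)>0$, then for some $\varepsilon>0$ all small open neighbourhoods
$W$ of $x_0$ satisfy
\begin{equation}\label{eq:W}
W\times O\subset D,\qquad r\ge R(\cdot,O)\ge\varepsilon\quad\text{on }W.
\end{equation}

Let $\mu$ be locally finite and invariant; it is then $\sigma$-finite. Take
$O=\Int A$, choose $W$ with $\mu(W)<\infty$, and put $D':=W\times O$. By (ii) and
L\'evy's law, infinitely many steps lie in $D'$, a.s.\ from every starting point.
Proposition~\ref{prop:Kac}, in Case c), gives $\rho'=0$. Hence $\rho=0$, because
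$D'\subset D$. So $\alpha$ and $\beta$ are invariant by~\eqref{eq:key}, and they
are locally finite, being bounded by $\mu$. The equalities
$\mu=\beta G=\alpha MG$ prove injectivity.

Conversely, if $\beta_0GR=\beta_0$, then $\mu_0:=\beta_0G$ satisfies
$\mu_0R=\beta_0$ and $\mu_0P=\beta_0+\mu_0Q=\mu_0$. If $\alpha_0ML=\alpha_0$,
this applies to $\beta_0:=\alpha_0M$, and $r\mu_0=\beta_0L=\alpha_0$. By (i), it
remains to find a $W$ with $\mu_0(W)<\infty$. If $\alpha_0$ is locally finite,
choose $W$ in~\eqref{eq:W} with $\alpha_0(W)<\infty$, and note that
$\varepsilon\mu_0(W)\le\alpha_0(W)$. If $\beta_0$ is locally finite, then
$\Int A$ is a countable union of open sets of finite $\beta_0$-measure. One of
them, say $O$, has $P(x_0,O)>0$, and~\eqref{eq:W} gives
$\varepsilon\mu_0(W)\le\beta_0(O)$.
\end{proof}

\section{Applications to random walks in $\R^d$}\label{sec:walks}

Let $S$ be a random walk with increments $X_k$ on the closed subgroup $\ZZ$ of
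$\R^d$ generated by the support of $X_1$. The Haar measure $\lambda$ of $\ZZ$ is
invariant, and the walk with increments $-X_k$ is dual to $S$.

\begin{cor}
Let $A\subset\ZZ$ be a Borel set. Suppose that, from $\lambda$-a.e.\ starting
point, both $S$ and its dual a.s.\ visit each of $A$ and $A^c$ infinitely often.
Then the measures
\[
\P(x-X_1\in A^c)\lambda(dx)\ \text{ on }A,\qquad
\P(x+X_1\in A)\lambda(dx)\ \text{ on }A^c
\]
are invariant and ergodic for the entrance and exit chains, respectively.
\end{cor}

\begin{proof}
Case b) of Theorem~\ref{thm:marked} applies, so we only need ergodicity of
$\lambda$. The Choquet--Deny theorem~\cite{CD} states that a bounded measurable
function $h$ on $\ZZ$ satisfying $h(x)=\E h(x+X_1)$ for all $x$ is
$\lambda$-a.e.\ constant. (The measurable case follows from the continuous one by
convolution.) As before, it suffices to consider an exactly invariant event $E$.
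Then $h(x):=\P_x(E)$ is such a function, and $h(S_n)\to\I_E$ a.s.\ by L\'evy's
law. Hence $\I_E$ is $\P_\lambda$-a.e.\ constant.
\end{proof}

Invariance here is~\cite[Theorem~4.1]{MV}, while ergodicity is proved in that
paper for recurrent walks. For $d=1$ and $A=[0,\infty)\cap\ZZ$, the corollary
covers the overshoots of every oscillating walk. For that chain,
Vysotsky~\cite{V24} has proved uniqueness of the locally finite invariant
measure, transient walks included, by a related argument based on a theorem of
Deny.

\end{document}
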